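# Vanilla Wirtinger Flow for Coded Diffraction and Full-Field Ptychography with Logarithmic Iteration Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the recovery of a signal of length $n$ from the intensities of $L$ masked Fourier transforms. Wirtinger flow, which is plain gradient descent on the least-squares loss, is a standard method for this task. Its original guarantee covers only a ball of radius $O(n^{-1/2})$ around the signal, reached by spending fresh masks at every step. We prove that the unmodified method with a constant step size recovers any fixed signal with high probability. It needs $O(\log^3 n)$ masks and $O(\log(1/\varepsilon))$ iterations from the ordinary spectral initialization, and $O(\log^5 n)$ masks and $O(\log n+\log(1/\varepsilon))$ iterations from a random one. With two more logarithmic factors in $L$, both results hold for arbitrary distinct shifts of a single random mask. The analysis uses neither incoherence of the iterates nor leave-one-out sequences. It combines isometry estimates at polynomially many reference points with a crude operator bound, and obtains a norm in which the sampling error is uniformly small.

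## I. Introduction

Phase retrieval is the reconstruction of a signal from intensity measurements. It arises in crystallography, diffraction imaging and microscopy. A common way to make it well posed is to modulate the signal by known masks before each diffraction pattern is recorded. In the coded diffraction model the masks are independent [2]. In ptychography one mask is moved across the specimen.

Candès, Li and Soltanolkotabi [3] proposed Wirtinger flow (WF), which applies gradient descent to

$$\min_z\ f(z)=\frac1{2nL}\sum_{l=1}^L\big\||A_lz|^2-y_l\big\|^2 . \tag{1}$$

Here $A_l$ is the $l$-th masked Fourier transform, $y_l=|A_lx|^2$, and $x$ is the signal. For $O(\log^4n)$ independent masks they proved linear convergence within distance $\|x\|/(8\sqrt n)$ of $x$. To reach this ball, their proof uses a separate procedure that draws new masks at every step.

### A. Motivation and Contributions

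The experiments in [3] use no resampling. For i.i.d. Gaussian measurements, the fast convergence of plain WF was explained by Ma, Wang, Chi and Chen [4] for a spectral start, and by Chen, Chi, Fan and Ma [5] for a random start. Both proofs delete one measurement at a time and rely on its independence from the others. The extension to structured Fourier designs was posed as an open problem in [4].

We solve this problem for masked Fourier measurements, starting from an idea of Li, Cui and Zhang [1]. In their work on blind super-resolution, they split the gradient into an ideal part and a perturbation. They bound the leading term of the perturbation by an isometry on the tangent space of the ground truth, and the other terms by the operator norm of the sensing map. The iterates then need no incoherence, provided they lie in a ball whose radius is inversely proportional to that norm. For (1) this ball is very small, so we apply the idea at many reference points at once.

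Our contributions are as follows.

1. Plain WF with a constant step size recovers any fixed signal from polylogarithmically many coded diffraction patterns. This holds from a spectral or a random start, with no resampling, truncation, projection or added noise.
2. The same holds for polylogarithmically many shifts of one full-field random mask, for any scan pattern. To our knowledge, no polynomial-time algorithm had been proved to recover arbitrary signals from such data.
3. We construct a *tree norm* in which the signal and the initial point are bounded and the perturbation is uniformly small. This reduces the analysis to elementary estimates on the ideal dynamics.

**Table I. Guarantees for gradient descent on the intensity loss.**

| Result | Design | Measurements | Start | Iterations |
|---|---|---|---|---|
| [4] | i.i.d. Gaussian | $O(n\log n)$ | spectral | $O(\log n\log\frac1\varepsilon)$ |
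| [5] | i.i.d. Gaussian | $O(n\log^{13}n)$ | random | $O(\log\frac n\varepsilon)$ |
| [3] | independent masks | $O(n\log^4n)$ | resampled | $O(\log\frac1\varepsilon)$ after the start |
| Theorem 1 | independent masks | $O(n\log^3n)$ | spectral | $O(\log\frac1\varepsilon)$ |
| Theorem 2 | independent masks | $O(n\log^5n)$ | random | $O(\log\frac n\varepsilon)$ |
| Theorem 1 | one shifted mask | $O(n\log^5n)$ | spectral | $O(\log\frac1\varepsilon)$ |
| Theorem 2 | one shifted mask | $O(n\log^7n)$ | random | $O(\log\frac n\varepsilon)$ |

### B. Related work

**Coded diffraction patterns.** The convex program PhaseLift was shown to succeed with $O(\log^4n)$ masks in [2], with $O(\log^2n)$ masks in [6], and at the optimal rate in [7]. Nonconvex results include WF with a modified initialization and fewer masks [8], truncated amplitude flow [9], a Gauss–Newton method [10], and benign landscapes for an overparameterized loss [11]. Some of these methods use fewer masks than ours. Our subject is the trajectory of the unmodified iteration.

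**Shifted masks.** The guarantees in [12], [13] use a number of shifts proportional to $n$ and place conditions on the entries of the signal. The algorithm of [14] supplements a random Gabor frame with specially designed interferometric measurements. For iterative ptychography, [15] proves uniqueness and local convergence, and [16] proves convergence to stationary points.

**Proof techniques.** Besides [1], we borrow several ideas.

- The local theorem of [3] already pairs concentration at $x$ with worst-case bounds nearby.
- Tree expansions of polynomial iterations appear in [18]. Deng and Hani [17] treat the cubic Schrödinger equation by expanding to logarithmic order and controlling the remainder through moments of linearized operators. Our norm packages such an expansion as an atomic norm in the sense of [19].
- The two-trajectory argument near a saddle point is due to Jin et al. [20].
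- Lemma 10 uses the subgroup induction familiar from discrete Brascamp–Lieb inequalities [21] and a standard property of self-orthogonal codes [22].

**Notations.** The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm, $u^H$ the conjugate transpose, and $\odot$ the entrywise product. We set $\mathrm{dist}(z,x)=\min_{|\omega|=1}\|z-\omega x\|$. The constants $c,C,n_0$ depend only on the bound $M$ in Assumption 1, and $n\ge n_0$ throughout. Numerical constants are not optimized.

## II. Problem formulation and Algorithms

### A. Problem formulation

Let $G$ be an abelian group of order $n$, such as $\mathbb Z_n$ for signals or $\mathbb Z_{n_1}\times\mathbb Z_{n_2}$ for images. Fix a nonzero $x\in\mathbb C^G$. For masks $d_1,\dots,d_L\in\mathbb C^G$ and each character $\chi$ of $G$, put

$$(A_lz)(\chi)=\sum_{j\in G}\chi(j)\,d_l(j)\,z(j),\qquad y_l=|A_lx|^2 .$$

The task is to recover $x$, up to a global phase, from the masks and $y_1,\dots,y_L$.

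### B. Algorithms

The Wirtinger gradient of (1) is

$$\nabla f(z)=\frac1{nL}\sum_l A_l^H\big[(|A_lz|^2-y_l)\odot A_lz\big].$$

It costs $2L$ fast Fourier transforms.

> **Algorithm 1: Vanilla Wirtinger flow**
>
> Set $\lambda^2=\frac1{nL}\sum_{l,\chi}y_l(\chi)$ and choose one of two starts.
>
> *Spectral:* $z_0=\lambda v$, where $v$ is a leading unit eigenvector of $Y=\frac1{nL}\sum_lA_l^H\mathrm{diag}(y_l)A_l$.
>
> *Random:* $z_0=\lambda\xi/2$, where $\xi\sim\mathcal{CN}(0,I/n)$ is independent of the masks.
>
> For $t=0,1,\dots$, set $z_{t+1}=z_t-\dfrac{\mu}{\lambda^2}\nabla f(z_t)$.

## III. Theoretical guarantees

### A. Preliminaries

**Assumption 1.** The random variable $d$ has the same law as $-d$, and

$$|d|\le M,\qquad \mathbb Ed^2=0,\qquad \mathbb E|d|^2=1,\qquad \mathbb E|d|^4=2 .$$

This is the admissibility condition of [2], [3]. An example is the octanary law. Its phase is uniform on the fourth roots of unity, and its independent modulus equals $1/\sqrt2$ or $\sqrt3$ with probabilities $4/5$ and $1/5$. Taking the phase uniform on the circle gives a rotation-invariant example.

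**Assumption 2.** One of the following holds.

- **(I) Independent masks.** All entries $d_l(j)$ are independent copies of $d$. In this case set $\gamma=3$.
- **(S) One shifted mask.** We have $d_l(j)=d_0(j+s_l)$, where $s_1,\dots,s_L$ are fixed distinct elements of $G$ and the entries of $d_0$ are independent copies of $d$. In addition, either $n$ is a power of two or the law of $d$ is rotation invariant. In this case set $\gamma=5$.

Algorithm 1 commutes with scaling, so the analysis assumes $\|x\|=1$. Define

$$\mathcal T(u,v,w)=\frac1{nL}\sum_lA_l^H\big[A_lu\odot\overline{A_lv}\odot A_lw\big],\qquad \mathcal N=\mathcal T-\mathbb E\mathcal T .$$

Both maps are linear and symmetric in $u,w$, and conjugate-linear in $v$. Orthogonality of characters and Assumption 1 give

$$\mathbb E\mathcal T(u,v,w)=(v^Hu)w+(v^Hw)u$$

and

$$\mathcal N(u,v,w)(j_4)=\sum_{j_1,j_2,j_3}\nu(j_1,j_2,j_3,j_4)\,u(j_1)\overline{v(j_2)}w(j_3). \tag{2}$$

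The kernel $\nu$ vanishes unless $j_1-j_2+j_3-j_4=0$, and in that case

$$\nu(j_1,j_2,j_3,j_4)=\frac1L\sum_l(m_l-\mathbb Em_l),\qquad m_l=d_l(j_1)\overline{d_l(j_2)}d_l(j_3)\overline{d_l(j_4)} . \tag{3}$$

Since $|\nu|\le2M^4$, Young's convolution inequality gives the crude bound

$$\|\mathcal N(u,v,w)\|\le2M^4\|u\|_1\|v\|_1\|w\|\le n^2\|u\|\|v\|\|w\| . \tag{4}$$

We have $\nabla f(z)=\mathcal T(z,z,z)-\mathcal T(x,x,z)$. As in [1], write $f=f_0+f_1$ with $f_0=\mathbb Ef$. Then

$$\nabla f_0(z)=(2\|z\|^2-1)z-(x^Hz)x,\qquad \nabla f_1(z)=\mathcal N(z,z,z)-\mathcal N(x,x,z). \tag{5}$$

**Definition 1 (The tree norm).** Fix a unit vector $g$ and $\delta\in(0,1]$. A *tree* $\tau$, its size $|\tau|$ and its vector $J_\tau$ are defined recursively. The symbols $x$ and $g$ are trees of size $0$, with vectors $x$ and $g$. A triple of trees $\tau=(\tau_1,\tau_2,\tau_3)$ is a tree with

$$|\tau|=1+|\tau_1|+|\tau_2|+|\tau_3|,\qquad J_\tau=\mathcal N(J_{\tau_1},J_{\tau_2},J_{\tau_3}).$$

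With $k_0=\lceil3\log_2n\rceil$, set

$$\|z\|_\sharp=\inf\Big\{\sum_{|\tau|\le k_0}\delta^{|\tau|}|c_\tau|+n^3\|e\|\ :\ z=\sum_{|\tau|\le k_0}c_\tau J_\tau+e,\ \ c_\tau\in\mathbb C\Big\}.$$

This is a finite seminorm on $\mathbb C^G$. By Lemma 1 it is a norm with high probability.

### B. Challenges and main results

The $n$ measurements in one pattern share a mask, so deleting one of them creates no independence. In model (S), even deleting a whole pattern creates none. The argument of [1] needs no independence of the iterates, but with (4) it applies only within distance $1/\mathrm{poly}(n)$ of the signal.

By (5), however, the iteration uses only linear combinations and the map $\mathcal N$. It therefore stays in the span of the vectors $J_\tau$. There are only polynomially many trees of size at most $k_0$, and we prove an isometry estimate at every pair of them (Lemma 8). Larger trees arise only with negligible weight, and (4) controls their interactions. The outcome is that, for *all* $u,v,w$,

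$$\|\mathcal N(u,v,w)\|_\sharp\le\delta\|u\|_\sharp\|v\|_\sharp\|w\|_\sharp .$$

The following theorems are proved in Appendices A and B. In both, $x\ne0$ is arbitrary and fixed, Assumptions 1 and 2 hold, and $0<\mu\le1/11$.

**Theorem 1 (Exact recovery from the spectral start).** If $L\ge C\log^\gamma n$, then with probability at least $1-n^{-10}$,

$$\mathrm{dist}(z_t,x)\le\tfrac1{20}(1-\mu/3)^t\,\|x\|\qquad\text{for all }t\ge0 .$$

**Theorem 2 (Exact recovery from the random start).** If $L\ge C\log^{\gamma+2}n$, then with probability at least $1-n^{-10}$,

$$\mathrm{dist}(z_t,x)\le\tfrac1{20}(1-\mu/3)^{t-T_0}\,\|x\|\qquad\text{for all }t\ge T_0:=16\mu^{-1}\log n .$$

**Remark 1 (Step size and cost).** The step size does not depend on $n$. For constant $\mu$ and the stated numbers of masks, the iterations reach relative accuracy $\varepsilon$ in $n\,\mathrm{polylog}(n)\log(1/\varepsilon)$ operations. The number of masks does not depend on $\varepsilon$.

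**Remark 2 (Number of masks).** If $d$ can vanish, order $\log n$ independent masks are needed just to illuminate every entry; compare [6]. Our bounds are thus within polylogarithmic factors of optimal. We do not claim that their exponents are sharp.

## IV. Discussion

### A. Comparisons on the demand for incoherence

The analyses in [4], [5] prove that every iterate is incoherent with every measurement vector. The analysis in [1] needs incoherence of the ground truth alone. Here neither is used. The signal may be sparse, flat or anything in between, and the quantity $\|A_lz_t\|_\infty$ never appears. The reason is that Lemma 9 holds for arbitrary unit vectors.

### B. Extension to other problems

Appendices A and B use the masks only through the conclusions of Lemma 1. They apply to any intensity model whose gradient has the form (5) and for which a norm with those properties exists.

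We have not treated noise, unknown masks, or recovery of all signals from one draw of the masks. Model (S) has a periodic mask that covers the whole field of view. A localized probe changes $\mathbb E\mathcal T$ and is not covered.

## V. Conclusions

Plain Wirtinger flow solves masked Fourier phase retrieval in logarithmically many iterations, from a spectral or a random start. The masks may be independent, or they may be shifts of one random mask. The proof turns the local perturbation argument of [1] into a global one by applying it at all trees of logarithmic size.

## Appendix A. Proof of Theorem 1

### A. Linear convergence mechanism

**Lemma 1 (Properties of the tree norm).** Let $g$ be a fixed unit vector, let $1/n\le\delta\le1$, and let $L\ge C\delta^{-2}\log^\gamma n$. There is an event $\mathcal E_\delta$ of probability at least $1-2n^{-19}$ on which $|\lambda^2-1|\le\delta$ and the following hold for all $u,v,w$:

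(a) $\|u\|\le\|u\|_\sharp$, and $\|x\|_\sharp=\|g\|_\sharp=1$.

(b) Each of $\|\mathcal N(u,v,w)\|$, $\|\mathcal N(u,w,v)\|$ and $\|\mathcal N(w,v,u)\|$ is at most $\delta\|u\|_\sharp\|v\|_\sharp\|w\|$.

(c) $\|\mathcal N(u,v,w)\|_\sharp\le\delta\|u\|_\sharp\|v\|_\sharp\|w\|_\sharp$.

*Proof.* See Appendix C. ∎

In Appendices A and B we work on $\mathcal E_\delta$ with $\delta\le10^{-3}$. Put

$$\eta=\mu/\lambda^2\in[0.99\mu,\,0.1],\qquad\beta=28\delta,\qquad P=I-xx^H .$$

By (a), $\|Pu\|_\sharp\le2\|u\|_\sharp$.

**Lemma 2 (Upper bound of the perturbation).** If $\|z\|_\sharp,\|z'\|_\sharp\le3$, then

$$\|\nabla f_1(z)-\nabla f_1(z')\|\le\beta\|z-z'\|,\qquad\|\nabla f_1(z)-\nabla f_1(z')\|_\sharp\le\beta\|z-z'\|_\sharp .$$

Moreover, $\nabla f_1$ vanishes at $0$ and at $\omega x$ whenever $|\omega|=1$.

*Proof.* With $h=z-z'$, the difference equals

$$\mathcal N(h,z,z)+\mathcal N(z',h,z)+\mathcal N(z',z',h)-\mathcal N(x,x,h).$$

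Apply (b) or (c) to each term. The last assertion follows from (5). ∎

Write $b_t=x^Hz_t$ and $\alpha_t=1+\eta(1-2\|z_t\|^2)$. By (5),

$$z_{t+1}=(\alpha_tI+\eta xx^H)z_t-\eta\nabla f_1(z_t), \tag{6}$$

and hence

$$b_{t+1}=(\alpha_t+\eta)b_t-\eta x^H\nabla f_1(z_t),\qquad Pz_{t+1}=\alpha_tPz_t-\eta P\nabla f_1(z_t). \tag{7}$$

If $\|z_t\|\le1.1$, then $0.85\le\alpha_t\le1.1$. For $\rho=|b_t|$ we have the identity

$$(\alpha_t+\eta)\rho-1=(\rho-1)\big(1-2\eta\rho(1+\rho)\big)-2\eta\rho\|Pz_t\|^2 .$$

If $0.39\le|b_t|\le\|z_t\|\le1.1$, then $1\le2\rho(1+\rho)\le5$, so

$$\big||b_{t+1}|-1\big|\le(1-\eta)\big||b_t|-1\big|+2.2\eta\|Pz_t\|^2+\eta\|\nabla f_1(z_t)\| . \tag{8}$$

We measure the error by

$$D(z)=\big||x^Hz|-1\big|+\|Pz\|_\sharp .$$

If $\omega$ is the phase of $x^Hz$, then $\mathrm{dist}(z,x)\le\|z-\omega x\|_\sharp\le D(z)$.

**Lemma 3 (Linear convergence).** If $D(z_t)\le1/20$, then $D(z_{t+1})\le(1-\eta/2)D(z_t)$.

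*Proof.* We have $0.95\le|b_t|\le\|z_t\|\le\|z_t\|_\sharp\le1.05$, so $\alpha_t\le1-0.8\eta$. Lemma 2 with $z'=\omega x$ gives $\|\nabla f_1(z_t)\|_\sharp\le\beta D(z_t)$. By (7) and (8),

$$D(z_{t+1})\le(1-\eta)\big||b_t|-1\big|+(1-0.8\eta+0.11\eta)\|Pz_t\|_\sharp+3\eta\beta D(z_t).$$

The claim follows because $3\beta\le0.09$. ∎

### B. Proof of Theorem 1

**Lemma 4 (Initialization).** The spectral start satisfies $D(z_0)\le8\delta$.

*Proof.* We have $Y=\mathcal T(x,x,\cdot)=I+xx^H+W$, where $W=\mathcal N(x,x,\cdot)$. By Lemma 1, $W$ has operator norm at most $\delta$ for both $\|\cdot\|$ and $\|\cdot\|_\sharp$. Write the top eigenvalue of $Y$ as $1+\theta$. Since $x^HYx\ge2-\delta$, we have $\theta\ge1-\delta$. The eigenvalue equation is

$$\theta v=(x^Hv)x+Wv .$$

Taking tree norms gives $\|v\|_\sharp\le1/(1-2\delta)$. Applying $P$ then gives

$$\|Pv\|_\sharp\le\frac{2\delta\|v\|_\sharp}{1-\delta}\le3\delta .$$

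Also $1-|x^Hv|\le\|Pv\|\le3\delta$. Thus $D(\lambda v)\le|\lambda-1|+6\lambda\delta\le8\delta$. ∎

Apply Lemma 1 with $g=x$ and $\delta=10^{-3}$. Lemmas 3 and 4 give $D(z_t)\le\frac1{20}(1-\eta/2)^t$ for all $t$. Since $\eta/2\ge\mu/3$, Theorem 1 follows. ∎

## Appendix B. Proof of Theorem 2

### A. Escape mechanism

Let $g\perp x$, and set

$$\delta=\frac{10^{-7}}{\log n},\qquad T_1=\Big\lceil\frac{14\log n}\eta\Big\rceil,\qquad T=\Big\lfloor\frac{15\log n}\eta\Big\rfloor .$$

Then $\beta\le3\cdot10^{-6}$ and $\eta\beta T\le0.01$. Fix $a\in[0.4,0.6]$. We consider all starting points

$$z_0=ag+b_0x,\qquad b_0\in\mathbb C,\quad|b_0|\le0.01 .$$

The next three lemmas hold on $\mathcal E_\delta$ simultaneously for all of them.

**Lemma 5 (Boundedness).** For $t\le T$, we have $0.4\le\|z_t\|\le1.1$ and $\|Pz_t\|_\sharp\le1.4$. In particular, $\|z_t\|_\sharp\le3$.

*Proof.* The claim holds at time $0$. Suppose that it holds up to time $t<T$. For $k\le t$, Lemma 2 with $z'=0$ gives $\|\nabla f_1(z_k)\|\le\beta\|z_k\|$ and $\|\nabla f_1(z_k)\|_\sharp\le3\beta$. By (6),

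$$(\alpha_k-\eta\beta)\|z_k\|\le\|z_{k+1}\|\le(\alpha_k+\eta+\eta\beta)\|z_k\| . \tag{9}$$

The function $\rho\mapsto\rho\big(1+\eta(2+\beta-2\rho^2)\big)$ increases on $[0,1.1]$ and is below $1.1$ at the right endpoint. Hence $\|z_{t+1}\|\le1.1$.

If $\|z_t\|\le0.6$, then $\alpha_t-\eta\beta\ge1$. Otherwise $\|z_{t+1}\|\ge0.84\cdot0.6$. In both cases $\|z_{t+1}\|\ge0.4$.

Since $\alpha_k(1-2\eta\beta)\le\alpha_k-\eta\beta$, telescoping (9) gives, for every $t'\le t$,

$$\prod_{k=t'}^t\alpha_k\le\frac{1.1}{0.4}(1-2\eta\beta)^{-T}\le3 .$$

Let $\Delta_k=\|Pz_k\|_\sharp-\|Pz_k\|$. Then $\Delta_0=0$, and (7) gives $\Delta_{k+1}\le\alpha_k\Delta_k+9\eta\beta$. Therefore $\Delta_{t+1}\le27\eta\beta T\le0.27$, and $\|Pz_{t+1}\|_\sharp\le1.4$. ∎

Call $b_0$ *trapped* if its trajectory satisfies $|b_t|\le0.01$ for all $t\le T_1$.

**Lemma 6 (The trapped set is small).** The set of trapped $b_0$ has diameter at most $n^{-7}$.

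*Proof.* Along a trapped trajectory, for $t\le T_1$,

$$\|z_{t+1}\|\le(\alpha_t+\eta\beta)\|z_t\|+0.01\eta .$$

The right side is an increasing function of $\|z_t\|\in[0,3/4]$ and is below $3/4$ at the right endpoint. Thus $\|z_t\|\le3/4$ for $t\le T_1$.

Take two trapped trajectories $z_t,z_t'$, and put

$$h_t=z_t-z_t',\qquad w_t=\frac{z_t+z_t'}2,\qquad\bar\alpha_t=\frac{\alpha_t+\alpha_t'}2\ge1-\frac\eta8 .$$

Since $\alpha_t-\alpha_t'=-4\eta\,\mathrm{Re}(w_t^Hh_t)$, equation (6) gives

$$h_{t+1}=\big[\bar\alpha_th_t-4\eta\,\mathrm{Re}(w_t^Hh_t)w_t\big]+\eta xx^Hh_t-\eta\big(\nabla f_1(z_t)-\nabla f_1(z_t')\big).$$

The bracket is the image of $h_t$ under a symmetric real-linear map with eigenvalues in $[0,\bar\alpha_t]$. We also have $\|w_t\|\le3/4$ and $|x^Hw_t|\le0.01$. With $p_t=|x^Hh_t|$, Lemmas 2 and 5 give

$$\|h_{t+1}\|\le(\bar\alpha_t+0.01\eta)\|h_t\|+\eta p_t,\qquad p_{t+1}\ge(\bar\alpha_t+\eta)p_t-0.04\eta\|h_t\| .$$

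If $\|h_t\|\le2p_t$, it follows that

$$p_{t+1}\ge(\bar\alpha_t+0.92\eta)p_t,\qquad\|h_{t+1}\|\le(2\bar\alpha_t+1.02\eta)p_t\le2p_{t+1}.$$

Initially $\|h_0\|=p_0=|b_0-b_0'|$, so these inequalities hold for all $t<T_1$. Since $\bar\alpha_t+0.92\eta\ge e^{\eta/2}$, we obtain $n^7|b_0-b_0'|\le p_{T_1}\le0.02$. ∎

**Lemma 7 (Entering the basin).** If $b_0$ is not trapped, then $D(z_t)\le1/20$ for some $t\le T$.

*Proof.* Choose $t_1\le T_1$ with $|b_{t_1}|>0.01$, and let $q_t=\|Pz_t\|_\sharp/|b_t|$. Lemma 5 gives $q_{t_1}\le140$. Whenever $t<T$ and $q_t\le140$, Lemma 2 gives

$$\|\nabla f_1(z_t)\|_\sharp\le\beta(1+q_t)|b_t|\le10^{-3}|b_t| .$$

By (7), $b_{t+1}\ne0$ and

$$q_{t+1}\le\frac{\alpha_tq_t+0.002\eta}{\alpha_t+0.999\eta}\le(1-0.8\eta)q_t+0.0024\eta .$$

So the bound $q_t\le140$ persists, and $q_t\le0.003+140e^{-0.8\eta(t-t_1)}$. In particular, $q_t\le0.01$ for $t_2\le t\le T$, where $t_2=t_1+\lceil13/\eta\rceil$.

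For such $t$ we have $\|Pz_t\|_\sharp\le0.011$ and $|b_t|\ge0.4/1.01>0.39$. Thus (8) gives

$$\big||b_{t+1}|-1\big|\le(1-\eta)\big||b_t|-1\big|+10^{-3}\eta .$$

Let $t_3=t_2+\lceil4/\eta\rceil$, which is at most $T$ for $n\ge n_0$. Then

$$D(z_{t_3})\le0.61e^{-4}+0.001+0.011\le1/20 . \qquad∎$$

### B. Proof of Theorem 2

Put $g=P\xi/\|P\xi\|$ and $\zeta=x^H\xi$. The masks, $P\xi$ and $\zeta\sim\mathcal{CN}(0,1/n)$ are independent. We have

$$z_0=ag+b_0x,\qquad a=\lambda\|P\xi\|/2,\qquad b_0=\lambda\zeta/2 .$$

The hypothesis $L\ge C\log^{\gamma+2}n$ lets us apply Lemma 1, conditionally on $P\xi$, with $\delta=10^{-7}/\log n$. Outside an event of probability $e^{-cn}$, we also have $0.9\le\|P\xi\|\le1.1$ and $|\zeta|\le0.01$. On $\mathcal E_\delta$ these bounds give $a\in[0.4,0.6]$ and $|b_0|\le0.01$.

Condition on the masks and on $P\xi$, assuming $\mathcal E_\delta$ and $0.9\le\|P\xi\|\le1.1$. This fixes $\lambda,\eta,a,g$ and the trapped set. The conditional density of $b_0$ is at most $4n/(\pi\lambda^2)\le5n/\pi$. By Lemma 6, $b_0$ is trapped with probability at most $5n^{-13}$.

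The total failure probability is at most $2n^{-19}+e^{-cn}+5n^{-13}\le n^{-10}$. Otherwise Lemma 7 gives $D(z_t)\le1/20$ at some time $t\le T\le T_0$, and Lemma 3 applies from then on. ∎

## Appendix C. Upper bound of the perturbation in the tree norm

### A. Isometry at all small trees

A *network of size $K$* is a connected acyclic graph with $K$ inner vertices of degree four and $2K+2$ leaves, together with the following data.

- The four edge ends at each inner vertex are its *ports*, numbered $1$ to $4$. Ports $1,3$ have sign $+$, and ports $2,4$ have sign $-$.
- Every edge between two inner vertices joins ports of opposite signs.
- Each leaf $r$ carries a deterministic unit vector $\phi_r\in\mathbb C^G$.

For an assignment $i$ of elements of $G$ to the edges, let $i_{v,1},\dots,i_{v,4}$ be the values at the ports of the inner vertex $v$. Let $i_r$ be the value at leaf $r$. The *value* of the network is

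$$\mathrm{val}=\sum_i\prod_v\nu(i_{v,1},i_{v,2},i_{v,3},i_{v,4})\prod_r\phi_r(i_r).$$

Lemma 9 in Appendix D shows that

$$|\mathbb E\,\mathrm{val}|\le\big(C\sqrt{K^\gamma/L}\big)^K . \tag{10}$$

**Lemma 8.** Under the hypotheses of Lemma 1, the following holds with probability at least $1-n^{-19}$. For all trees $\sigma,\tau$ of size at most $k_0$ and all $w$,

$$\max\big\{\|\mathcal N(J_\sigma,J_\tau,w)\|,\ \|\mathcal N(J_\sigma,w,J_\tau)\|\big\}\le(\delta/2)^{|\sigma|+|\tau|+1}\|w\| . \tag{11}$$

For $\sigma=\tau=x$, this is the counterpart of the tangent-space isometry used in [1].

*Proof.* Fix $\sigma,\tau$ and put $k=|\sigma|+|\tau|+1$. Let $X$ be the matrix of either linear map

$$w\mapsto\mathcal N(J_\sigma,J_\tau,w)\qquad\text{or}\qquad w\mapsto\mathcal N(J_\sigma,\bar w,J_\tau).$$

Let $q=\lceil(\log n)/k\rceil$ and $K=2qk$. Then $\log n+k\le K\le30\log n$.

Expand the diagonal entry $[(X^HX)^q]_{jj}$ using (2). Its factors form a path of $2q$ vertices, with copies of $\sigma$ and $\tau$ attached to each. The two ends of the path carry the $j$-th standard basis vector. The other leaves carry $x$, $g$ or their conjugates.

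We check the sign condition. Since $\overline{\nu(j_1,j_2,j_3,j_4)}=\nu(j_2,j_1,j_4,j_3)$, conjugating a factor reverses the signs of its ports. In (2), the output of a subtree is a $-$ port. It either enters a $+$ port, or is conjugated and enters a $-$ port. Along the path, an index of $X$ is always joined to the corresponding index of $\bar X$. Hence each diagonal entry is the value of a network of size $K$.

By (10) and Markov's inequality,

$$\mathbb P\big(\|X\|>(\delta/2)^k\big)\le\frac{\mathbb E\,\mathrm{tr}(X^HX)^q}{(\delta/2)^K}\le n\Big(\frac{2C}\delta\sqrt{\frac{K^\gamma}L}\Big)^K\le ne^{-20K}\le n^{-19}e^{-20k},$$

provided that the constant in the lower bound on $L$ is large enough.

In prefix notation, a tree of size $m$ is a word of length $3m+1$ in the three letters $\mathcal N,x,g$. So at most $27^k$ pairs $(\sigma,\tau)$ have a given $k$. Since $2\sum_{k\ge1}27^ke^{-20k}\le1$, a union bound finishes the proof. ∎

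### B. Proof of Lemma 1

Parseval's identity gives

$$\lambda^2=\sum_j|x(j)|^2\cdot\frac1L\sum_l|d_l(j)|^2 .$$

For fixed $j$, the variables $d_l(j)$ are independent in both models. Hoeffding's inequality and a union bound over $j$ show that $|\lambda^2-1|>\delta$ has probability at most $2ne^{-2\delta^2L/M^4}\le n^{-19}$.

Now assume (11). By induction, $\|J_\tau\|\le(\delta/2)^{|\tau|}$ whenever $|\tau|\le k_0$. One more application of (11) gives the same bound for every triple of such trees.

Call $\delta^{-|\tau|}J_\tau$ with $|\tau|\le k_0$ a *tree atom*. Call a vector of length at most $n^{-3}$ a *small atom*. Then $\|z\|_\sharp$ is the infimum of the $\ell_1$-norm of the coefficients over all representations of $z$ as a linear combination of atoms. It therefore suffices to check each inequality when the arguments measured in $\|\cdot\|_\sharp$ are atoms.

(a) Every atom has length at most $1$. The vectors $x$ and $g$ are atoms of length $1$.

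(b) If $u$ and $v$ are tree atoms, use (11) and the symmetry of $\mathcal N$ in its first and third arguments. If one of them is small, (4) gives the bound $n^2n^{-3}\|w\|\le\delta\|w\|$.

(c) Let $u,v,w$ be atoms. If one of them is small, (b) shows that $\mathcal N(u,v,w)$ has length at most $\delta n^{-3}$. It is then $\delta$ times a small atom.

Otherwise $\mathcal N(u,v,w)=\delta\cdot\delta^{-|\tau|}J_\tau$, where $\tau$ is the triple of the three trees. If $|\tau|\le k_0$, then $\delta^{-|\tau|}J_\tau$ is a tree atom. If $|\tau|>k_0$, its length is at most $2^{-|\tau|}\le n^{-3}$, so it is a small atom. ∎

## Appendix D. Technical Lemmas

Fix a network of size $K\ge1$. For a port $h$, write $v(h)$ for its vertex, $\mathrm{sg}(h)$ for its sign, and $i_h$ for the value on its edge. The kernel $\nu$ imposes

$$\sum_{h:\,v(h)=v}\mathrm{sg}(h)\,i_h=0\qquad\text{at every inner vertex }v. \tag{12}$$

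The graph is acyclic, so (12) expresses every edge value as a signed sum of leaf values. In particular, a solution of (12) is determined by its leaf values.

**Lemma 9 (Moments of networks).** Under Assumptions 1 and 2, the bound (10) holds.

*Proof.* Each entry of $\nu$ in (3) is a centered function of at most $4L$ independent variables. Each variable occurs in at most four summands; in model (S) this uses that the shifts are distinct. Changing one variable therefore changes the entry by at most $8M^4/L$. McDiarmid's inequality, applied to the real and imaginary parts, gives $(\mathbb E|\nu|^K)^{1/K}\le C\sqrt{K/L}$.

Let $\mathcal I$ be the set of assignments $i$ with $\mathbb E\prod_v\nu(i_{v,1},\dots,i_{v,4})\ne0$. All of them satisfy (12). By Hölder's inequality,

$$|\mathbb E\,\mathrm{val}|\le\big(C\sqrt{K/L}\big)^K\,S,\qquad S=\sum_{i\in\mathcal I}\prod_r|\phi_r(i_r)| .$$

It remains to prove $S\le(3K)^K$ in model (I) and $S\le(4K)^{2K}$ in model (S).

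*Model (I).* Fix $j\in G$ and replace $d_l(j)$ by $-d_l(j)$ for every $l$. This preserves the law of the masks. It multiplies an entry of $\nu$ by $-1$ for each argument equal to $j$, because $\mathbb Em_l=0$ when the number of such arguments is odd.

An inner edge supplies two arguments and a leaf edge supplies one. Hence, if $i\in\mathcal I$, each $j$ occurs at an even number of leaves. The leaves can therefore be matched in pairs with equal values. There are $(2K+1)!!\le(3K)^K$ matchings. By Cauchy–Schwarz, each contributes at most

$$\prod_{\{r,r'\}}\sum_j|\phi_r(j)||\phi_{r'}(j)|\le1 .$$

*Model (S).* Expand $\prod_v\nu$ by (3). Each term chooses a shift $s_v$ at every vertex, and chooses there either the monomial or minus its mean. Port $h$ then refers to the entry of $d_0$ at position $i_h+s_{v(h)}$. This entry is conjugated exactly when $\mathrm{sg}(h)=-1$.

By symmetry of $d$, a monomial in the entries of $d_0$ and their conjugates has mean zero unless every position occurs an even number of times. If $d$ is rotation invariant, every position must occur equally often with each sign. Apply this to the product of the chosen monomials and to each chosen mean.

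It follows that for every $i\in\mathcal I$ there are a perfect matching $\pi$ of the $4K$ ports and elements $s_v\in G$ with

$$i_h+s_{v(h)}=i_{h'}+s_{v(h')}\qquad\text{for all }\{h,h'\}\in\pi . \tag{13}$$

In the rotation-invariant case, $\pi$ can be chosen to match ports of opposite signs. There are at most $(4K)^{2K}$ matchings. By Lemma 10, each contributes at most $1$ to $S$. ∎

**Lemma 10 (Summation over one matching).** Let $\pi$ be a perfect matching of the ports, and let $H$ be a finite abelian group. Assume that $\pi$ matches only ports of opposite signs, or that $|H|$ is a power of two. Let $\mathcal L(H)$ be the group of leaf vectors $(i_r)$ of all $H$-valued solutions $(i,s)$ of (12) and (13). Then for all $\phi_r:H\to[0,\infty)$,

$$\sum_{(i_r)\in\mathcal L(H)}\prod_r\phi_r(i_r)\le\prod_r\|\phi_r\| . \tag{14}$$

*Proof.* The case of the trivial group is immediate.

*Groups of prime order.* Let $H$ be the field $\mathbb F_p$. Take two solutions $(i,s)$ and $(i',s')$. At each vertex $v$ the four signs sum to zero, and (12) holds for both solutions. Therefore

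$$\sum_{h:\,v(h)=v}\mathrm{sg}(h)(i_h+s_v)(i'_h+s'_v)=\sum_{h:\,v(h)=v}\mathrm{sg}(h)\,i_hi'_h .$$

Sum this identity over $v$. On the left, matched ports cancel by (13), because their signs are opposite or $p=2$. On the right, the two ports of every inner edge cancel. Writing $\mathrm{sg}(r)$ for the sign of the port adjacent to leaf $r$, we obtain

$$\sum_r\mathrm{sg}(r)\,i_ri'_r=0\qquad\text{for all }(i_r),(i'_r)\in\mathcal L(\mathbb F_p). \tag{15}$$

Since $\mathcal L(\mathbb F_p)$ is a vector space, there is a set $B$ of leaves such that restriction to $B$ is a bijection onto $\mathbb F_p^B$.

Restriction to the complement of $B$ is also injective. Indeed, suppose that $(i_r)\in\mathcal L(\mathbb F_p)$ vanishes outside $B$. Given $r_0\in B$, choose $(i'_r)\in\mathcal L(\mathbb F_p)$ whose restriction to $B$ is the indicator of $r_0$. Then (15) gives $i_{r_0}=0$.

Cauchy–Schwarz now bounds the left side of (14) by

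$$\Big(\sum_{\mathcal L(\mathbb F_p)}\prod_{r\in B}\phi_r(i_r)^2\Big)^{1/2}\Big(\sum_{\mathcal L(\mathbb F_p)}\prod_{r\notin B}\phi_r(i_r)^2\Big)^{1/2}.$$

Both restrictions are injective, so this is at most $\prod_r\|\phi_r\|$.

*General groups.* We use induction on $|H|$. Let $H'$ be a proper nontrivial subgroup. Both $H'$ and $H/H'$ satisfy the hypothesis of the lemma. Reduction modulo $H'$ maps $\mathcal L(H)$ into $\mathcal L(H/H')$.

The kernel of this map is $\mathcal L(H')$. To see this, take a solution whose leaf values lie in $H'$. By (12), all its edge values lie in $H'$. By (13), $s_{v(h)}$ and $s_{v(h')}$ lie in the same coset whenever $\{h,h'\}\in\pi$. Subtracting a fixed representative of its coset from each $s_v$ gives an $H'$-valued solution with the same leaf values.

Each nonempty fiber is thus a translate of $\mathcal L(H')$. For a coset $Q\in H/H'$, let $\psi_r(Q)$ be the Euclidean norm of $\phi_r$ restricted to $Q$. By (14) for $H'$, applied to translates of the $\phi_r$, the sum over the fiber above $(Q_r)$ is at most $\prod_r\psi_r(Q_r)$. By (14) for $H/H'$, the total is at most $\prod_r\|\psi_r\|=\prod_r\|\phi_r\|$. ∎
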